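# Spectra and tilings of the cube, one coordinate at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponentials with frequencies in $\Lambda\subset\mathbb R^d$ form an orthonormal basis on the unit cube if and only if the translates of the cube by $\Lambda$ tile $\mathbb R^d$. We prove both directions, in every dimension, by iterating one elementary lemma about orthonormal bases. The only analytic input is the completeness of one-dimensional Fourier series. Keller's theorem and the Jorgensen–Pedersen criterion for periodic spectra are corollaries. We also give a short classification of the spectra for $d\le3$, correcting the list of Jorgensen and Pedersen for $d=3$.

## 1. Introduction

Put $I=[0,1)$ and $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$. A set $\Lambda\subset\mathbb R^d$ is a *spectrum* if $(e_\lambda)_{\lambda\in\Lambda}$ is an orthonormal basis of $L^2(I^d)$. It is a *tiling set* if the cubes $\lambda+I^d$, $\lambda\in\Lambda$, have pairwise null intersections and cover $\mathbb R^d$ up to a null set.

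**Theorem 1.** *For every $d\geq 1$, a set $\Lambda\subset\mathbb R^d$ is a spectrum if and only if it is a tiling set.*

For $d\le3$, and for periodic $\Lambda$ in every dimension, this is the main result of Jorgensen and Pedersen [JP], who conjectured the general case.

### Previous proofs

The conjecture was proved independently by Lagarias, Reeds and Wang [LRW] and by Iosevich and Pedersen [IP]. Both proofs use Keller's theorem [Ke] that every tiling set satisfies the following condition:

> **(K)** Any two distinct points of $\Lambda$ differ by a nonzero integer in some coordinate.

Kolountzakis [K1] gave a third proof. It avoids Keller's theorem by studying the Fourier transform of the tempered distribution $\sum_\lambda\delta_\lambda$ and using an approximation argument.

The simplest earlier proof that I know combines the short parts of [IP] and [K1]; see also [K2, §3.3]. It has four steps.

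1. Prove Keller's theorem, by an induction that slides families of cubes.
2. Express orthogonality as $\sum_\lambda|\widehat{1_{I^d}}(x-\lambda)|^2\le1$, and the basis property as equality. This uses Bessel's inequality and the density of the span of all exponentials.
3. Use Plancherel's theorem to get $\int|\widehat{1_{I^d}}|^2=1$.
4. Prove Kolountzakis's convolution lemma: if two nonnegative functions of integral one both pack with $\Lambda$, then one tiles exactly when the other does.

### What is new

The contribution is the proof of Theorem 1 in Section 2, which needs none of these four steps. It uses no Fourier transform on $\mathbb R^d$, no convolution, no estimate and no sliding of cubes. Besides elementary Hilbert space geometry, it uses two facts about $L^2(I)$:

* **(F1)** For each real $t$, the family $(e_{t+n})_{n\in\mathbb Z}$ is an orthonormal basis.
* **(F2)** $e_s\perp e_t$ if and only if $s-t$ is a nonzero integer.

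The first is the usual Fourier basis multiplied by $e_t$. The second is the evaluation of $\int_0^1e^{2\pi i(s-t)x}\,dx$.

The proof rests on Lemma 2, whose forward implication has precedents. For exponential bases on product sets and almost every window, Greenfeld and Lev [GL, §4] proved it by the method of steps 2–4, building on [K3]. A related block decomposition for product measures appears in [B], and a finite-dimensional analogue in [P]. The device of testing against a product vector occurs in [JP, Lemma 2.3]. None of these results is used below.

The point here is that the lemma is an *equivalence*, whose converse comes from comparing the windows $[t,t+1)$ and $(t,t+1]$. Theorem 1 then follows by induction on $d$. I have not found this proof in the literature.

Sections 3 and 4 recover the periodic criterion and the low-dimensional classification of [JP]. The three-dimensional list in [JP] is incomplete as stated, so we give a counterexample and prove the corrected list. Statement numbers in [JP] refer to the arXiv version.

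## 2. Proof of Theorem 1

A *window* is an interval of the form $[t,t+1)$ or $(t,t+1]$. A *box* in $\mathbb R^d$ is a product of $d$ windows. We first remove the null sets from the definition of tiling.

**Observation.** *$\Lambda$ is a tiling set if and only if every box contains exactly one point of $\Lambda$.*

*Proof.* A point $x$ lies in $\lambda+I^d$ exactly when $\lambda$ lies in the box $x-I^d$. This proves "if".

Conversely, a tiling set is locally finite, and by the same remark almost every translate of a given box $B$ contains exactly one of its points. Move each factor of $B$ by $\varepsilon_j>0$ in the direction of its closed end. For all sufficiently small $\varepsilon_1,\dots,\varepsilon_d$, this does not change $B\cap\Lambda$. These translations form a set of positive measure, so $|B\cap\Lambda|=1$. ∎

From now on bases are indexed families, so distinct indices must give orthogonal vectors. Recall that $\langle f\otimes v,g\otimes w\rangle=\langle f,g\rangle\langle v,w\rangle$.

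**Lemma 2.** *Let $(v_i)$ be a family of unit vectors in a Hilbert space $H$, and let $(t_i)$ be real numbers. The following are equivalent.*

* **(a)** *$(e_{t_i}\otimes v_i)$ is an orthonormal basis of $L^2(I)\otimes H$.*
* **(b)** *For every window $J$, the subfamily $(v_i)_{t_i\in J}$ is an orthonormal basis of $H$.*

*Proof.* Let $V_t$ be the closed span of the $v_i$ with $t_i=t$. If there are none, $V_t=\{0\}$.

(a)⇒(b). By (F2), we have $v_i\perp v_j$ whenever $i\ne j$ and $t_i-t_j$ is not a nonzero integer. In particular, $(v_i)_{t_i\in J}$ is orthonormal.

Fix any index $j$, and let $t$ be the point of $J$ congruent to $t_j$ modulo $1$. The vector $e_t\otimes v_j$ is orthogonal to every basis vector $e_{t_i}\otimes v_i$ with $t_i\neq t$: the first factors are orthogonal if $t_i-t\in\mathbb Z$, and the second factors are orthogonal otherwise. Hence $e_t\otimes v_j\in e_t\otimes V_t$, that is, $v_j\in V_t$.

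So a vector $w$ orthogonal to $(v_i)_{t_i\in J}$ is orthogonal to every $v_j$. Then $e_0\otimes w$ is orthogonal to the whole basis, and $w=0$.

(b)⇒(a). Apply (b) to $[t,t+1)$ and to $(t,t+1]$. It shows that $V_t$ and $V_{t+1}$ both equal the orthogonal complement of $\{v_i: t<t_i<t+1\}$. Thus $V_t=V_{t+1}$ for all $t$. Also $H=\bigoplus_{t\in I}V_t$ by (b). Therefore (F1) gives the orthogonal decompositions
$$
L^2(I)\otimes H=\bigoplus_{t\in I}L^2(I)\otimes V_t
=\bigoplus_{t\in I}\bigoplus_{n\in\mathbb Z}e_{t+n}\otimes V_t
=\bigoplus_{s\in\mathbb R}e_s\otimes V_s .
$$
By (b), the vectors $e_{t_i}\otimes v_i$ with $t_i=s$ form an orthonormal basis of the summand $e_s\otimes V_s$. This proves (a). ∎

*Proof of Theorem 1.* By the Observation, it suffices to prove the following for every family $(\lambda_i)$ in $\mathbb R^d$, with repetitions allowed:

> $(e_{\lambda_i})$ is an orthonormal basis of $L^2(I^d)$ if and only if every box contains $\lambda_i$ for exactly one $i$.

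We use induction on $d$. For $d=0$ the Hilbert space is $\mathbb C$, and both sides say that there is exactly one index.

For $d\ge1$, write $\lambda_i=(t_i,\mu_i)\in\mathbb R\times\mathbb R^{d-1}$, so that $e_{\lambda_i}=e_{t_i}\otimes e_{\mu_i}$. By Lemma 2, these vectors form an orthonormal basis if and only if $(e_{\mu_i})_{t_i\in J}$ is an orthonormal basis of $L^2(I^{d-1})$ for every window $J$. By induction, this holds if and only if, for every window $J$ and every box $B\subset\mathbb R^{d-1}$, exactly one $i$ satisfies $\lambda_i\in J\times B$. ∎

## 3. Keller's theorem and periodic spectra

**Corollary 3** (Keller [Ke]). *Every tiling set satisfies* (K).

*Proof.* By (F2), condition (K) says that the $e_\lambda$ are pairwise orthogonal. Apply Theorem 1. ∎

**Corollary 4** ([JP, Theorem 4.2]). *Let $R$ be an invertible real $d\times d$ matrix. Let $F\subset\mathbb R^d$ be a finite set whose points are distinct modulo $R\mathbb Z^d$, and put $\Lambda=F+R\mathbb Z^d$. The following are equivalent:*

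1. *$\Lambda$ is a spectrum;*
2. *$\Lambda$ is a tiling set;*
3. *$\Lambda$ satisfies* (K) *and $|F|=|\det R|$.*

*Proof.* Conditions 1 and 2 are equivalent by Theorem 1, and they imply (K). Assume (K). Then the cubes are disjoint, so the periodic function $N=\sum_{\lambda\in\Lambda}1_{\lambda+I^d}$ is at most $1$. Its integral over the fundamental domain $RI^d$ is $|F|$, and that domain has volume $|\det R|$. Hence $N=1$ almost everywhere if and only if $|F|=|\det R|$. ∎

## 4. Classification in dimensions at most three

A *column* is a subset of $\mathbb Z^3$ obtained by fixing two of the three coordinates.

**Theorem 5.** *Up to translation and permutation of coordinates, the spectra (equivalently, the tiling sets) for $d\le3$ are exactly the following.*

* *For $d=1$: the set $\mathbb Z$.*
* *For $d=2$: the sets $\{(x,\,y+\beta(x)):x,y\in\mathbb Z\}$, where $\beta:\mathbb Z\to I$ is arbitrary.*
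* *For $d=3$: the sets of either of the following types.*
  * **(L)** *Layered sets $\bigcup_{x\in\mathbb Z}\{x\}\times\Lambda_x$, where each $\Lambda_x$ is a tiling set in $\mathbb R^2$.*
  * **(C)** *Sets obtained from $\mathbb Z^3$ by choosing pairwise disjoint columns and shifting each along its own direction.*

The cases $d=1,2$ are [JP, Proposition 3.1 and Theorem 3.2]. For $d=3$, the list in [JP, Theorem 3.3] is type (L), written out using the two orientations of each planar layer.

Type (C) cannot be omitted. Shift each of the disjoint columns
$$
\mathbb Z\times\{0\}\times\{1\},\qquad \{1\}\times\mathbb Z\times\{0\},\qquad \{0\}\times\{1\}\times\mathbb Z
$$
by $\frac12$ along itself. The resulting tiling set contains
$$
(0,0,0),\quad(\tfrac12,0,1),\quad(1,\tfrac12,0),\quad(0,1,\tfrac12).
$$
No coordinate is constant modulo $1$, so it is not layered in any direction. Non-layered tilings of $\mathbb R^3$ are known, and their structure was described by Łysakowska [Ł]. Here we derive the classification directly from (K).

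*Proof of Theorem 5.* All the listed sets tile. For type (C), note that shifting a column along itself does not change the union of its cubes.

Conversely, let $\Lambda$ be a tiling set. By the Observation, it consists of exactly one point $n+u(n)$ in each box $n+I^d$, where $n\in\mathbb Z^d$ and $u(n)\in I^d$. Condition (K) becomes
$$
n\ne n'\ \Longrightarrow\ \text{there is a $j$ with } n_j\ne n'_j\text{ and }u_j(n)=u_j(n'). \tag{1}
$$
Taking $n,n'$ that differ only in coordinate $j$ shows that $u_j$ does not depend on $n_j$. This settles $d=1$.

For $d=2$, the points are $(x+a(y),\,y+b(x))$. If $a(y)\ne a(y')$ and $b(x)\ne b(x')$, then $(x,y)$ and $(x',y')$ violate (1). So $a$ or $b$ is constant, as required.

For $d=3$, the points are
$$
\bigl(x+a(y,z),\ y+b(x,z),\ z+c(x,y)\bigr),\qquad x,y,z\in\mathbb Z .
$$
The planar argument, with one index held fixed, gives
$$
\begin{aligned}
&\text{for each } z, && a(\cdot,z)\text{ or } b(\cdot,z)\text{ is constant};\\
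&\text{for each } x, && b(x,\cdot)\text{ or } c(x,\cdot)\text{ is constant};\\
&\text{for each } y, && a(y,\cdot)\text{ or } c(\cdot,y)\text{ is constant}.
\end{aligned}\tag{2}
$$
If one of $a,b,c$ is constant, the cubes lie in parallel slabs of width one and tile each slab. This is type (L). Assume from now on that none is constant.

Regard $a,b,c$ as matrices, and use the word *line* for a row or a column of a matrix. We claim that, within each matrix, all constant lines have the same value.

Suppose not. Two constant lines with different values cannot cross, so they are parallel. After permuting coordinates, we may assume that $a(y,\cdot)$ and $a(y',\cdot)$ are different constants. Then no $a(\cdot,z)$ is constant, so by (2) we have $b=b(z)$, a function of $z$ alone. Since $b$ is not constant, no $b(x,\cdot)$ is constant, and (2) gives $c=c(x)$. Choose $z,z'$ with $b(z)\ne b(z')$, and $x,x'$ with $c(x)\ne c(x')$. Then $(x,y,z)$ and $(x',y',z')$ violate (1). This proves the claim.

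Let $a_0$ be the common value of the constant lines of $a$, or $0$ if there are none. Define $b_0$ and $c_0$ likewise. An entry $a(y,z)\neq a_0$ lies on no constant line, and the same holds for $b$ and $c$. So by (2), at each point $(x,y,z)$ at most one of
$$
a(y,z)-a_0,\qquad b(x,z)-b_0,\qquad c(x,y)-c_0
$$
is nonzero. These three displacements are constant along columns in the first, second and third direction respectively. The columns with nonzero displacement are therefore pairwise disjoint, and $\Lambda-(a_0,b_0,c_0)$ is of type (C). ∎
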